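\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Reg}{\mathcal{R}}
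\newcommand{\bchi}{\chi_{\mathrm{Bor}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}

\title[Semialgebraic Cayley graphs]{Borel chromatic numbers of semialgebraic Cayley graphs of real and $p$-adic algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a real or $p$-adic linear algebraic group and let $S\subseteq G$ be semialgebraic. For amenable $G$ we show that the Cayley graph of $G$ with respect to $S$ has finite Borel chromatic number if and only if $S$ is covered by finitely many sets $CN$, where $N$ is a semialgebraic subgroup and $C$ is a compact set which normalizes $N$ and is disjoint from it. The case of vector groups answers a question of Bardestani and Mallahi-Karai. The criterion fails in every non-amenable $G$. For every Zariski connected $G$, amenable or not, we determine the semialgebraic sets of measurable recurrence, and we solve the coloring problem up to arbitrarily small thickenings of $S$. For uniformly diagonalizable sets of matrices we obtain an exact criterion in terms of eigenvalues.
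\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study when a graph which is defined by polynomial conditions over $\RR$ or $\QQ_p$, and on which an algebraic group acts transitively, can be colored by finitely many Borel sets.

For a subset $S$ of a group $G$, the Cayley graph $\Cay(G,S)$ has vertex set $G$ and an edge between $x$ and $xs$ for all $x\in G$ and $s\in S$. We write $\chi$ for the {\bf chromatic number}, and $\bchi$ for the {\bf Borel chromatic number}, in which the color classes have to be Borel sets. Both are taken to be infinite if $1\in S$.

When $S$ is compact and avoids the identity these numbers are finite, and the problem is to compute them. The classical case is the unit sphere in $\RR^m$. It is now known that the plane needs at least six colors~\cite{OpenAI}. The ordinary and measurable chromatic numbers have been shown to agree for $m\ge4$ by Davies~\cite{Davies2}, for $m=3$ by Koshelev, Kupavskii and Voronov~\cite{KKV}, and for the hyperbolic plane by Voronov~\cite{Voronov}.

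For unbounded $S$, finiteness itself is the issue. Let $\K$ be $\RR$ or $\QQ_p$. Bardestani and Mallahi-Karai~\cite{BM1} proved that the unit sphere of a non-degenerate quadratic form on $\K^m$ gives a finite Borel chromatic number exactly when the form is anisotropic. Davies~\cite{Davies1} later removed the measurability assumption for the hyperbola. In~\cite{BM2} they showed that the Borel chromatic number is infinite when $S$ is the image of a polynomial map and lies in no affine hyperplane. The proofs in~\cite{BM1,BM2} combine the spectral bound of~\cite{BDOV} with estimates for oscillatory integrals. The following is Question~1.1 of~\cite{BM2}.

\begin{question}\label{q:main}
For which algebraic sets $S\subseteq\K^m$ is $\bchi(\Cay(\K^m,S))$ infinite?
\end{question}

We will answer this question for all semialgebraic sets, with $\K^m$ replaced by any amenable algebraic group, and will then go as far as we can without amenability.

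\subsection{Notation}
Throughout, $\K$ is $\RR$ or $\QQ_p$. Linear algebraic groups and varieties over $\K$ are denoted by bold letters. If $\bG$ is such a group, we call $G=\bG(\K)$ an {\bf algebraic group} and give it its locally compact topology. It is called connected if $\bG$ is Zariski connected. Groups over finite extensions of $\K$ are included by restriction of scalars.

A set is {\bf semialgebraic} if it is a finite Boolean combination of sets $\{x: F(x)\text{ is an $n$-th power in }\K\}$ with $F$ a polynomial. By the theorems of Tarski and Macintyre~\cite{Macintyre}, these are all the first-order definable sets. In particular algebraic sets are semialgebraic. The letters $V,W$ denote open symmetric semialgebraic neighborhoods of the identity. Unitary representations are strongly continuous, and $\Fix(U)$ is the space of vectors fixed by a subgroup $U$.

\begin{definition}
A {\bf slab} in $G$ is a set $CN$, where $N$ is a semialgebraic subgroup of $G$ and $C$ is a compact subset of the normalizer of $N$ with $C\cap N=\emptyset$. The slab is {\bf normal} if $N$ is normal in $G$.
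\end{definition}

\subsection{Main results}
The amenable algebraic groups include all solvable groups and their compact extensions, such as the groups of Euclidean motions.

\begin{theorem}\label{t:main}
Let $G$ be an amenable algebraic group and let $S\subseteq G$ be semialgebraic. The following are equivalent.
\begin{enumerate}
\item $\bchi(\Cay(G,S))<\infty$.
\item $\Cay(G,S)$ has a finite coloring with Haar measurable color classes.
\item $S$ is covered by finitely many slabs.
\end{enumerate}
\end{theorem}

\begin{corollary}[Answer to Question~\ref{q:main}]\label{c:vector}
For a semialgebraic set $S\subseteq\K^m$, we have $\bchi(\Cay(\K^m,S))<\infty$ if and only if there are linear forms $\ell_1,\dots,\ell_k$ and $\delta>0$ such that
\[ S\subseteq\bigcup_{j=1}^k\{x:\delta\le|\ell_j(x)|\le1/\delta\}. \]
\end{corollary}

\begin{proof}
The sets on the right are slabs. Conversely, a semialgebraic subgroup of $\K^m$ is open in a linear subspace, and so contains a cocompact linear subspace $E$. Hence every slab is the preimage of a compact subset of some $(\K^m/E)\setminus\{0\}$. Take for the $\ell_j$ the coordinates on these quotients.
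\end{proof}

\begin{remark}
In~\cite[Section 6]{BM2} it is asked whether every irreducible subvariety of $\CC^m$ lying in no affine hyperplane gives an infinite Borel chromatic number. It does not: on the conic $(z-1)(w-1)=1/4$, one of $\re z$, $\re w$ lies in $[1/2,3/2]$.
\end{remark}

\begin{corollary}[Homogeneous spaces]\label{c:homog}
Let an amenable algebraic group $Q$ act algebraically on a variety, and let $E$ be the edge set of a $Q$-invariant semialgebraic graph on a finite union of orbits $Qx_1\cup\dots\cup Qx_r$. This graph has finite Borel chromatic number if and only if each set $S_i=\{q\in Q:(x_i,qx_i)\in E\}$ is covered by finitely many slabs.
\end{corollary}

\begin{proof}
The orbits can be colored separately. The map $q\mapsto qx_i$ and any Borel section of it are graph homomorphisms between $\Cay(Q,S_i)$ and the graph induced on $Qx_i$.
\end{proof}

A minimal parabolic subgroup of a reductive group has finitely many orbits on each flag variety and on each symmetric space~\cite{HW}. Thus Corollary~\ref{c:homog} settles the problem for all invariant semialgebraic graphs on these spaces, Riemannian or not. This includes the Cayley graphs of reductive groups with respect to conjugation invariant sets.

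One ingredient of Theorem~\ref{t:main} is a theorem of Furstenberg--S\'ark\"ozy type, in which amenability plays no role.

\begin{theorem}[Sets of recurrence]\label{t:rec}
Let $G$ be a connected algebraic group and let $S\subseteq G$ be semialgebraic. If $S$ is not covered by finitely many normal slabs, then
\[ \sup_{s\in S}\mu(A\cap sA)\ge\mu(A)^2 \]
for every measure preserving Borel action of $G$ on a standard probability space and every measurable set $A$. Otherwise there are such an action and a set $A$ with $\mu(A)>0$ and $A\cap sA=\emptyset$ for all $s\in S$.
\end{theorem}

For colorings, however, the hypothesis of Theorem~\ref{t:main} cannot be weakened.

\begin{theorem}\label{t:sharp}
Every non-amenable algebraic group $G$ contains a semialgebraic set $S$ with $\bchi(\Cay(G,S))<\infty$ which is not covered by finitely many slabs.
\end{theorem}

In a general group, what matters is how $S$ approaches the amenable subgroups. Call an irreducible subvariety $\bZ\subseteq\bG$ {\bf aperiodic} if it lies in no coset $z\bM=\bM z$ of a proper algebraic subgroup $\bM$.

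\begin{theorem}[Arbitrary groups]\label{t:general}
Let $G$ be a connected algebraic group, $P$ a minimal parabolic subgroup, and $S\subseteq G$ a semialgebraic set.
\begin{enumerate}
\item[(a)] We have $\chi(\Cay(G,VSV))<\infty$ for some $V$ if and only if, for each conjugate $Q$ of $P$, some set $Q\cap VSV$ is covered by finitely many slabs. In that case $\bchi(\Cay(G,S))<\infty$.
\item[(b)] Suppose that $S$ is open in the set of smooth $\K$-points of an aperiodic subvariety. If $\bchi(\Cay(G,S))<\infty$ then, for each conjugate $Q$ of $P$, some set $Q\cap SV$ is covered by finitely many slabs.
\end{enumerate}
\end{theorem}

The sufficient condition (a) and the necessary condition (b) differ only in that $S$ is thickened on two sides or on one. We can close this gap for a large class of sets. Let $\K'$ be a finite extension of $\K$ and let $T$ be the diagonal subgroup of $\GL_d(\K')$. A set of matrices is {\bf uniformly diagonalizable} if it is contained in $\{gtg^{-1}:g\in\Omega,\ t\in T\}$ for a compact set $\Omega\subseteq\GL_d(\K')$. Every set of invertible real symmetric or complex normal matrices has this property.

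\begin{theorem}[Eigenvalue criterion]\label{t:eigen}
Let $S\subseteq\GL_d(\K')$ be semialgebraic and uniformly diagonalizable, and let $\Lambda$ be the set of all $t\in T$ conjugate to an element of $S$. Then $\bchi(\Cay(\GL_d(\K'),S))<\infty$ if and only if $\Lambda$ is covered by finitely many slabs of $T$.
\end{theorem}

For example, a semialgebraic curve of real symmetric matrices with eigenvalues $t,1,1/t$ for $t\ge2$ always gives an infinite Borel chromatic number, while one with eigenvalues $t,2,1/(2t)$ never does. The eigenvectors, and the group generated by the curve, make no difference.

We now outline the proofs, which use no oscillatory integrals. The main obstacle is that a measurable coloring may oscillate faster and faster near infinity, so that its translates have no limit. We replace the color of a vertex by the distribution of the colors of its neighbors, and repeat this $\dim\bG$ times. The resulting function has a precompact family of translates, and the supports of the distributions still give a finite coloring. Any amenable subgroup $Q$ then preserves a measure on this family. A second argument with lists of colors produces a matrix coefficient of $Q$ which is negative on $Q\cap SV$. Finally, we show by induction on the dimension that a semialgebraic set carrying such a matrix coefficient is covered by slabs.

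Several of these steps have antecedents. Passing from colors to lists is the standard device for shift graphs and arc colorings~\cite{HE}. Smoothing by convolution powers of measures on analytic submanifolds goes back to Ricci and Stein~\cite{RS}, and a related estimate on the affine group appears in~\cite{Voronov}. The reparametrization in Lemma~\ref{l:abelian} is the construction of Peterzil and Steinhorn~\cite{PSt}, and Section~\ref{ss:general} uses the Mautner phenomenon in the manner of~\cite{HM,Moore,Mozes}. The closest results to Theorem~\ref{t:rec} that we know of describe definable sets in tori and nilmanifolds~\cite{PS1,PS2}, and non-contracting definable curves in homogeneous spaces~\cite{BSX}.

\section{Preliminaries and the upper bound}

We will use the following standard facts. See~\cite{Borel,PR} for the structure of algebraic groups.

\begin{enumerate}
\item[(F1)] If $\bZ$ is irreducible and $S\subseteq\bZ(\K)$ is semialgebraic, then outside a proper subvariety $S$ is open in the manifold of smooth points of $\bZ(\K)$. Hence a semialgebraic subgroup is open in its Zariski closure, and so is closed. Its orbits under an algebraic action are locally closed, and by Baire's theorem the orbit maps are open onto their images.
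\item[(F2)] (Curve selection~\cite{BCR,DvdD}.) If a coordinate is unbounded on a semialgebraic set $Z\subseteq\K^d$, there is a tuple $z(t)$ of convergent Laurent series such that $z(t)\in Z$ for all small $t\ne0$ and that coordinate has a pole.
\item[(F3)] An isogeny has image of finite index on $\K$-points.
\item[(F4)] (Howe--Moore~\cite{HM}.) Let $\mathbf L$ be simply connected, almost $\K$-simple and isotropic. In a unitary representation of $\mathbf L(\K)$, a vector fixed by a non-compact closed subgroup is fixed by $\mathbf L(\K)$.
\end{enumerate}

By a {\bf net} we mean a family $s=(s_i)$ indexed by a set carrying an ultrafilter; the index will be suppressed. A property holds {\bf eventually} if it holds on a member of the ultrafilter, and limits are taken along the ultrafilter. A net converges if and only if it is bounded, that is, eventually in a compact set. If $S$ is not covered by finitely many members of some family of sets, then there is a net in $S$ which is eventually outside each member.

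\begin{lemma}\label{l:upper}
If $S\subseteq G$ is covered by finitely many slabs, then $\bchi(\Cay(G,S))<\infty$.
\end{lemma}

\begin{proof}
Taking products of colorings, we may assume $S=CN$. Let $H$ be the normalizer of $N$, let $\Gamma=H/N$, and let $\bar C$ be the image of $C\cup C^{-1}$. Choose a relatively compact open symmetric neighborhood $U$ of $1$ in $\Gamma$ with $U^4\cap\bar C=\emptyset$, and a maximal family of disjoint sets $\gamma U$. This family is countable, and the sets $\gamma U^2$ are independent and cover $\Gamma$.

If an edge joins $\gamma U^2$ to $\gamma'U^2$, then $\gamma'U\subseteq\gamma U^2\bar CU^3$. Comparing left Haar measures, the number of such $\gamma'$ is bounded independently of $\gamma$. So we can give the sets $\gamma U^2$ finitely many colors, with different colors on sets joined by an edge. Give each point the color of the first set containing it. Pull this coloring back to $H$, and copy it to the other cosets $xH$ by a Borel section of $G\to G/H$.
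\end{proof}

\section{Matrix coefficients along semialgebraic sets}

Call a net $s$ in $G$ {\bf free} if it is eventually outside each normal slab. Equivalently, whenever $s$ is bounded modulo a normal semialgebraic subgroup $N$, it tends to $1$ in $G/N$. Call $s$ {\bf recurrent} if
\begin{equation}\label{e:rec}
\sup_{z\in Z}\re\langle\pi(z)f,f\rangle\ge0
\end{equation}
for every unitary representation $\pi$, every vector $f$, and every semialgebraic set $Z$ eventually containing $s$. The aim of this section is the following.

\begin{proposition}\label{p:rec}
In a connected algebraic group, every free net is recurrent.
\end{proposition}

Two simple observations will be used repeatedly. First, given $f$ and $\eta>0$, for small $V$ we have
\begin{equation}\label{e:unif}
|\langle\pi(z')f,f\rangle-\langle\pi(z)f,f\rangle|<\eta\qquad\text{for all }z\in G,\ z'\in VzV.
\end{equation}
In particular, recurrence is preserved under multiplication by a net tending to $1$. Second, the projection of $f$ to $\Fix(U)$ is a limit of convex combinations of the vectors $\pi(u)f$, $u\in U$.

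\subsection{The abelian case}

\begin{lemma}\label{l:abelian}
Every free net $s=(x,y)$ in $A=\K^m\times(\K^*)^r$ is recurrent.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $Z,\pi,f$ be as in~\eqref{e:rec}.

\emph{Suppose that $x$ is unbounded.} We may assume that eventually $|x_1|=\max_j|x_j|$. Put $e=\lim x/x_1$. Fix $\lambda\in\K$ and $V$. We claim that
\begin{equation}\label{e:slide}
(\xi+\lambda\xi/\xi_1,\zeta)\in VZ
\end{equation}
for all $(\xi,\zeta)\in Z$ for which $|\xi_1|=\max_j|\xi_j|$ is large enough. Otherwise (F2) gives a Laurent curve $(\xi(t),\zeta(t))$ of exceptions. Write $\xi(t)=at^{-k}+O(t^{1-k})$ with $k\ge1$ and $a_1\neq0$, and put $t'=t(1-\lambda t^k/(ka_1))$. As $t\to0$,
\[ \xi(t')-\xi(t)\to\lambda a/a_1,\qquad \xi(t)/\xi_1(t)\to a/a_1,\qquad \zeta(t')/\zeta(t)\to1. \]
Since $(\xi(t'),\zeta(t'))\in Z$, the point with parameter $t$ satisfies~\eqref{e:slide} for small $t$. This contradiction proves the claim.

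Let $f_0$ be the projection of $f$ to $\Fix(\K e)$, and approximate it by a convex combination $\sum_jw_j\pi(u_j)f$ with $u_j\in\K e$. By the claim, for every $V$ the semialgebraic set $Z'=\{z:u_jz\in VZ\text{ for all }j\}$ eventually contains $s$. For $z\in Z'$, the number
\[ \langle\pi(z)f_0,f_0\rangle=\langle\pi(z)f_0,f\rangle \]
is close to $\sum_jw_j\langle\pi(u_jz)f,f\rangle$. By~\eqref{e:unif}, its real part exceeds the supremum in~\eqref{e:rec} by at most an arbitrarily small error. On the other hand, the induction hypothesis for $A/\K e$ gives $\sup_{Z'}\re\langle\pi(z)f_0,f_0\rangle\ge0$. This proves~\eqref{e:rec}.

\emph{Suppose that $x$ is bounded.} Then $x\to0$ by freeness, so by~\eqref{e:unif} we may assume $m=0$. The exponents $\beta\in\mathbb Z^r$ for which $y^\beta$ is bounded in $\K^*$ form a direct summand, and for these $y^\beta\to1$ by freeness. After a monomial change of coordinates we discard the coordinates tending to $1$. We may therefore assume that $|y^\beta|$ tends to $0$ or $\infty$ for every $\beta\ne0$.

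Each nonzero polynomial in a description of $Z$ now has one monomial which dominates the others along $y$. Let $y^{\beta_1},\dots,y^{\beta_k}$ be all the ratios of other monomials to the dominating ones, and put
\[ Y=\{\zeta^n:\zeta\in(\K^*)^r\}\cap\{\zeta:|\zeta^{\beta_j}|<\delta\text{ for all }j\}. \]
For sufficiently divisible $n$ and small $\delta<1$, each of the polynomials takes its values on $Y$ in a single coset of the $n$-th powers, and so membership in $Z$ is constant on $Y$. The $n$-th powers have finite index, so freeness shows that $y\in Y$ eventually. Hence $\emptyset\ne Y\subseteq Z$. But $Y$ is closed under multiplication, and for $g\in Y$ the averages $N^{-1}\sum_{j=1}^N\langle\pi(g^j)f,f\rangle$ have a nonnegative limit by the mean ergodic theorem.
\end{proof}

\subsection{The general case}\label{ss:general}
We regard $G$ as a group of matrices, with Lie algebra $\g$. A nilpotent matrix $Y\in\g$ generates a subgroup $U_Y=\exp(\K Y)$. The exponential series converges and is continuous near every nilpotent matrix, also when $\K=\QQ_p$. If $X\to0$ and $\Ad(g)X\to Y$ for nets $X$ and $g$, then $Y$ is nilpotent, as one sees from characteristic polynomials, and
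\begin{equation}\label{e:mautner}
g\exp(\lambda X)g^{-1}\to\exp(\lambda Y)\qquad(\lambda\in\K).
\end{equation}

\begin{lemma}\label{l:decay}
Suppose that $\Ad(s)$ has unbounded norm on an $\Ad(G)$-invariant subspace $\mathfrak a\subseteq\g$. Then there is a nonzero nilpotent $Y\in\mathfrak a$ with the following property. If $f\perp\Fix(U_Y)$ in a unitary representation $\pi$ and $\eta>0$, then $|\langle\pi(z)f,f\rangle|<\eta$ on a semialgebraic set eventually containing $s$.
\end{lemma}

\begin{proof}
Fix a basis of $\mathfrak a$. Let $a(z)$ be an entry of the matrix of $\Ad(z)$ which is eventually the largest at $z=s$, and let $X$ be the basis vector of its column. Then $|a(s)|\to\infty$, and $\Ad(s)X/a(s)$ tends to a nonzero nilpotent $Y$. By~\eqref{e:mautner}, for all $u\in U_Y$ and $V$ we eventually have $us\in VsV$.

Choose a convex combination $\sum_jw_j\pi(u_j)^{-1}f$ of small norm, with $u_j\in U_Y$. On the semialgebraic set $\{z:u_jz\in VzV\text{ for all }j\}$, the number $\langle\pi(z)f,f\rangle$ is close to $\langle\pi(z)f,\sum_jw_j\pi(u_j)^{-1}f\rangle$ by~\eqref{e:unif}.
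\end{proof}

Assume from now on that $G$ is connected. Let $\fs$ be the largest semisimple ideal of $\g$ and $\g'$ its centralizer, so that $\g=\fs\oplus\g'$.

\begin{lemma}\label{l:normal}
Let $Y\in\g'$ be nonzero and nilpotent. For every unitary representation there is a nontrivial normal subgroup $N$ of $G$, algebraically isomorphic to a vector group, with $\Fix(U_Y)\subseteq\Fix(N)$.
\end{lemma}

\begin{proof}
Let $\ff$ be the set of nilpotent $Y'\in\g$ with $\Fix(U_Y)\subseteq\Fix(U_{Y'})$. We first show:
\begin{equation}\label{e:last}
\text{if $Y'\in\ff$, $X\in\g$, $j\ge1$ and $(\ad Y')^{j+1}X=0$, then $(\ad Y')^jX\in\ff$.}
\end{equation}
Put $g=\exp(tY')$ and $X_t=j!\,t^{-j}X$, and let $|t|\to\infty$. Then $\Ad(g)X_t\to(\ad Y')^jX$. If $f$ is fixed by $U_{Y'}$, then
\[ \|\pi(g\exp(\lambda X_t)g^{-1})f-f\|=\|\pi(\exp\lambda X_t)f-f\|\to0, \]
and~\eqref{e:last} follows from~\eqref{e:mautner}.

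Let $\fu$ be the Lie algebra of the unipotent radical. We claim that $\ff\cap\fu\ne0$. If $[Y,\fu]\ne0$, this follows from~\eqref{e:last}. Otherwise $Y$ lies in the centralizer $\mathfrak c$ of $\fu$ in $\g'$. This is the Lie algebra of a connected normal algebraic subgroup whose unipotent radical is central. By the Levi decomposition, $[\mathfrak c,\mathfrak c]$ is a semisimple ideal of $\g$, and it vanishes because it lies in $\g'$. The subgroup is therefore the product of a torus and its unipotent radical. As $Y$ is nilpotent, $Y\in\fu$.

Choose a nonzero element of $\ff\cap\fu$ lying as deep as possible in the lower central series of $\fu$. By~\eqref{e:last} it belongs to the center $\mathfrak z$ of $\fu$. Since $\mathfrak z$ is an abelian ideal of $\g$, the set $\ff\cap\mathfrak z$ is a subspace, and by~\eqref{e:last} with $j=1$ it is an ideal. Take $N=\exp(\ff\cap\mathfrak z)$.
\end{proof}

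\begin{proof}[Proof of Proposition~\ref{p:rec}]
We use induction on $\dim\bG$. Let $s$ be free, and let $Z,\pi,f$ be as in~\eqref{e:rec}. Both freeness and recurrence are unchanged if $s$ is replaced by $s^{-1}$.

Suppose first that $\Ad(s)$ has unbounded norm on $\g'$. Take $Y$ and $N$ from Lemmas~\ref{l:decay} and~\ref{l:normal}, and write $f=f_0+f_1$ with $f_0\in\Fix(N)$ and $f_1\perp\Fix(N)$. As $N$ is normal, the matrix coefficient of $f$ is the sum of those of $f_0$ and $f_1$. Shrinking $Z$, we can make the second arbitrarily small. The first satisfies~\eqref{e:rec} by induction, because $G/N$ is the group of $\K$-points of a quotient of $\bG$.

We may thus assume that $\Ad(s)$ and $\Ad(s)^{-1}$ have bounded norm on $\g'$. Let $\fs_1,\dots,\fs_k$ be the simple ideals of $\fs$ on which $\Ad(s)$ has unbounded norm. Let $L_j\subseteq G$ be the image of the $\K$-points of the simply connected group with Lie algebra $\fs_j$. The groups $L_j$ and $L=L_1\cdots L_k$ are normal and semialgebraic. Lemma~\ref{l:decay} gives a nonzero nilpotent $Y_j\in\fs_j$, and $\Fix(U_{Y_j})=\Fix(L_j)$ by (F4). Discarding as above the components of $f$ orthogonal to these spaces, we may assume that $\pi$ is trivial on $L$.

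Let $\g''$ be the sum of $\g'$ and the remaining simple ideals of $\fs$. Automorphisms of a simple Lie algebra have determinant $\pm1$, so $\Ad(s)$ is bounded in $\GL(\g'')$. By (F1), $s$ is bounded modulo the kernel $D$ of the action on $\g''$. The Lie algebra of $D$ is the sum of the $\fs_j$ and the center of $\g$. Let $A\cong\K^m\times(\K^*)^r$ be the product of the unipotent part and the maximal split torus of the center. It is cocompact in the center, so $LA$ is cocompact in $D$ by (F3).

Let $A_0=\{a^n:a\in A\}$, where $n$ is the number of roots of unity in $\K$. This is a torsion-free subgroup of finite index, so $L\cap A_0=1$ and $s$ is bounded modulo $LA_0$. By freeness we can write
\[ s=v\,l\,a,\qquad v\to1,\quad l\in L,\quad a\in A_0. \]
The net $a$ is free in $A$. Indeed, if it had a nontrivial limit modulo a semialgebraic subgroup $B$, then $s$ would have a nontrivial limit modulo $L(A_0\cap B)$. For every $V$, the semialgebraic set $A\cap LVZ$ eventually contains $a$. Applying Lemma~\ref{l:abelian} to this set and using~\eqref{e:unif}, we obtain~\eqref{e:rec}.
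\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
In the first case $S$ contains a free net, and we apply~\eqref{e:rec} to $Z=S$ and $f=\mathbf 1_A-\mu(A)$. For the second case, by taking products of actions it suffices to treat one normal slab $CN$. Choose a compact neighborhood $U$ of $1$ in $G/N$ disjoint from $CU$. For the Poisson process on $G/N$ with left Haar intensity, let $A$ be the event that there is a point in $U$ and none in $CU$.
\end{proof}

\section{A compact family of colorings}\label{s:compact}

Let $\bZ\subseteq\bG$ be an irreducible subvariety with a smooth $\K$-point, so that it is geometrically irreducible. Put $\bM_0=1$, and let $\bM_{j+1}$ be the algebraic group generated by $\bZ\bM_j\bZ^{-1}$. By~\cite[Proposition 2.2]{Borel}, this group is connected and defined over $\K$, and
\begin{equation}\label{e:generate}
\bM_{j+1}=(\bZ\bM_j\bZ^{-1})^N\quad\text{for some }N.
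\end{equation}
The groups $\bM_j$ increase, and so they stabilize at a group $\bM(\bZ)$. For $z\in\bZ$, this is the smallest algebraic subgroup $\bM$ with $\bZ\subseteq z\bM=\bM z$.

For the rest of this section we assume that $\bZ$ is aperiodic, that is, $\bM(\bZ)=\bG$. Then $\bZ^n$ is dense in $\bG$ for large $n$. To see this, let $\mathbf W_n$ be its closure. The dimensions of these irreducible varieties stabilize, so for large $n$ we have $\mathbf W_{n+1}=\mathbf W_nz$ for all $z\in\bZ$. Induction on $j$ gives $\mathbf W_n\bM_j=\mathbf W_n$ for all such $n$, and hence $\mathbf W_n=\bG$.

Let $S$ be a nonempty open set of smooth $\K$-points of $\bZ$, and let $\sigma$ be a probability measure in the Lebesgue measure class of the manifold $S$. In characteristic zero, a dominant morphism of smooth irreducible varieties is a submersion outside a proper subvariety. It therefore maps absolutely continuous measures to absolutely continuous measures. We fix $n\ge1$ such that $\bM_n=\bG$ and $\sigma^{*n}$ is absolutely continuous on $G$.

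A Borel map $c$ from $G$ to a finite set is an {\bf almost proper coloring} if $c(x)\ne c(xs)$ for almost all $(x,s)\in G\times S$. For a compact metric space $\Delta$, let $L^0(G,\Delta)$ be the space of measurable maps $G\to\Delta$ modulo null sets, with the topology of local convergence in measure. The group $G$ acts continuously on it by $(g\omega)(x)=\omega(g^{-1}x)$.

\begin{proposition}\label{p:compact}
Suppose that an almost proper coloring exists. Then there are a compact metric space $\Delta$, a Borel map $\Psi$ from $\Delta$ to a finite set, and a nonempty compact $G$-invariant set $\X\subseteq L^0(G,\Delta)$ such that $\Psi\circ\omega$ is an almost proper coloring for every $\omega\in\X$.
\end{proposition}

We use a right Haar measure on $G$. Write $R_hF(x)=F(xh)$ and $R_\rho=\int R_h\,d\rho(h)$. For a compact set $D\subseteq G$ put
\[ \|F\|_D=\sup_{g\in G}\Big(\int_D|F(gx)|^2\,dx\Big)^{1/2}. \]
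Let $\Reg_j$ consist of the bounded Borel functions $F$ such that, for every $D$, we have $\|R_hF-F\|_D\to0$ as $h\to1$ in $M_j$. This is an algebra, and it is closed among bounded functions under convergence in these seminorms.

\begin{lemma}\label{l:smooth}
We have $R_\sigma\Reg_j\subseteq\Reg_{j+1}$.
\end{lemma}

\begin{proof}
Let $F\in\Reg_j$. In the seminorms, $R_\sigma F$ is a limit of functions $BF$ with $B=R_{\sigma'}R_\varphi$, where $\sigma'$ and $\varphi$ are compactly supported absolutely continuous probability measures on $S$ and $M_j$. So it suffices to show that $BF\in\Reg_{j+1}$.

On $L^2(G)$ we have $BB^*=R_\nu$, where $\nu=\sigma'*\varphi*\check\varphi*\check\sigma'$ and the check denotes the image under inversion. By~\eqref{e:generate}, $\nu^{*N}$ is absolutely continuous on $M_{j+1}$. Hence $\tau(h)=\|\delta_h*\nu^{*N}-\nu^{*N}\|$ tends to $0$ as $h\to1$ in $M_{j+1}$. If $u$ is a unit vector and $w=(R_h-1)^*u$, the spectral theorem and H\"older's inequality give
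\[ \|B^*w\|^2=\langle R_\nu w,w\rangle\le\|w\|^{2-2/N}\langle R_\nu^Nw,w\rangle^{1/N}\le4\tau(h)^{1/N}. \]
Thus the operator norm of $(R_h-1)B$ tends to $0$.

Given $D$, there is a compact set $D'$ such that, for $h$ near $1$, the restriction of $(R_h-1)BF$ to $D$ depends only on the restriction of $F$ to $D'$. Since our operators commute with left translations,
\[ \|(R_h-1)BF\|_D\le\|(R_h-1)B\|\cdot\|F\|_{D'}\to0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compact}]
Let $Y_0:G\to\Delta_0$ be an almost proper coloring and let $\Psi_0$ be the identity of $\Delta_0$. Inductively, let $\Delta_{j+1}$ be the compact space of probability measures on $\Delta_j$. Let $Y_{j+1}(x)\in\Delta_{j+1}$ be the law of $Y_j(xs)$ when $s$ has law $\sigma$, and put
\[ \Psi_{j+1}(\rho)=\{a:\rho(\Psi_j^{-1}(a))>0\}. \]
Each $\Psi_j$ is Borel and takes finitely many values. We set $\Delta=\Delta_n$ and $\Psi=\Psi_n$, and let $\X$ be the closure of the orbit of $Y_n$.

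By Lemma~\ref{l:smooth} and the Stone--Weierstrass theorem, $\theta\circ Y_j\in\Reg_j$ for all continuous functions $\theta$ on $\Delta_j$. The left translates of any $F\in\Reg_n$ are precompact in $L^2(D)$. Indeed, they are uniformly approximated by the translates of $R_\varphi F$, where $\varphi$ is a continuous probability density supported near $1$, and the latter are bounded and equicontinuous. It follows that $\X$ is compact.

Let $\omega=\lim_l Y_n(g_l\,\cdot)\in\X$. Let $x_0$ be a random point whose law is equivalent to Haar measure, and let $x_{i+1}=x_is_{i+1}$ with independent steps of law $\sigma$. Along a subsequence of $l$, the arrays $(Y_j(g_lx_i))_{i\ge0,\,j\le n}$ converge in law to an array $(y^i_j)$. It has two properties:
\begin{itemize}
\item $y_0^i\ne y_0^{i+1}$ almost surely;
\item given $(y_j^i,y_{j+1}^i)$, the conditional law of $y_j^{i+1}$ is $y_{j+1}^i$.
\end{itemize}
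Both hold before the limit is taken. The first passes to the limit because $\Delta_0$ is finite. The second does so because it amounts to the identities
\[ \mathbb E\Big[\theta'(y_j^i,y_{j+1}^i)\Big(\theta(y_j^{i+1})-\int\theta\,dy_{j+1}^i\Big)\Big]=0 \]
for continuous $\theta,\theta'$.

Put $\psi_j^i=\Psi_j(y_j^i)$. We show by induction on $j$ that $\psi_j^i\ne\psi_j^{i+1}$ almost surely, for all $i$. If this holds for $j$, the second property gives
\[ \psi_j^i\notin\psi_{j+1}^i\qquad\text{and}\qquad\psi_j^{i+1}\in\psi_{j+1}^i \]
almost surely, for all $i$. Thus $\psi_j^{i+1}$ belongs to $\psi_{j+1}^i$ but not to $\psi_{j+1}^{i+1}$, and these two sets differ. Finally, $(y_n^0,y_n^1)$ has the law of $(\omega(x_0),\omega(x_1))$, so $\Psi\circ\omega$ is almost proper.
\end{proof}

\section{Lower bounds from amenable subgroups}

\begin{proposition}\label{p:key}
Let $G$ and $S$ be as in Section~\ref{s:compact}, and suppose that an almost proper coloring exists. For every closed amenable subgroup $Q$ of $G$ there are a unitary representation $\pi$ of $Q$, a vector $f$, and a neighborhood $V$ in $G$ such that
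\[ \re\langle\pi(q)f,f\rangle\le-1\qquad\text{for all }q\in Q\cap SV. \]
\end{proposition}

\begin{proof}
Take $\X$ and $\Psi$ from Proposition~\ref{p:compact}, and let $\mu$ be a $Q$-invariant probability measure on $\X$. Choose a Borel function $c$ on $\X\times G$ such that $c(\omega,\cdot)$ represents $\Psi\circ\omega$ for each $\omega$. For all $q$ and $\omega$ we have $c(q\omega,qx)=c(\omega,x)$ for almost every $x$.

Below, $\omega$ has law $\mu$, the elements $s_1,s_2,\dots$ have law $\sigma$, and all are independent. An event depending on parameters $q\in Q$ and $s_0\in S$ will be called {\bf rare} if for every $\eta>0$ there is $V$ such that, for every $q$ and almost every $s_0\in S\cap qV$, its probability is less than $\eta$. For $j=n,n-1,\dots,0$ we construct Borel maps $c_j$ from $\X\times S^j$ to finite sets such that
\begin{equation}\label{e:shift}
\text{the event }\ c_j(q\omega;s_0,\dots,s_{j-1})=c_j(\omega;s_1,\dots,s_j)\ \text{ is rare.}
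\end{equation}

Put $c_n(\omega;s_1,\dots,s_n)=c(\omega,s_1\cdots s_n)$. Since $\sigma^{*n}$ is absolutely continuous, for every $q$ and almost every $s_0$ we have almost surely
\[ c_n(q\omega;s_0,\dots,s_{n-1})\ne c(q\omega,s_0\cdots s_n)=c(\omega,(q^{-1}s_0)\,s_1\cdots s_n). \]
Left translation is continuous in measure, so $c(\omega,vs_1\cdots s_n)=c(\omega,s_1\cdots s_n)$ with probability tending to $1$ as $v\to1$. This proves~\eqref{e:shift} for $j=n$.

Suppose that $c_j$ has been constructed, with $j\ge1$. For a value $a$ of $c_j$, say that a Borel set $D\subseteq\X\times S^{j-1}$ \emph{excludes} $a$ if the event
\[ (\omega,s_1,\dots,s_{j-1})\in D\quad\text{and}\quad c_j(q\omega;s_0,\dots,s_{j-1})=a \]
is rare. Finite unions of such sets exclude $a$, and so do countable unions, by approximation in measure. Hence there is a largest such set $D_a$, up to null sets. Define $c_{j-1}(\xi)=\{a:\xi\notin D_a\}$. Outside a rare event we then have
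\begin{equation}\label{e:in}
c_j(q\omega;s_0,\dots,s_{j-1})\in c_{j-1}(\omega;s_1,\dots,s_{j-1}).
\end{equation}

On the other hand, for $\delta>0$, the set of $\xi$ with $\sigma\{s:c_j(\xi,s)=a\}>\delta$ excludes $a$. This follows from~\eqref{e:shift}, whose left side does not involve $s_j$. Therefore $c_j(\xi,s)\notin c_{j-1}(\xi)$ for almost all $(\xi,s)$. Since $q$ preserves $\mu$, for every $q$ and almost every $s_0$ we have almost surely
\begin{equation}\label{e:out}
c_j(q\omega;s_0,\dots,s_{j-1})\notin c_{j-1}(q\omega;s_0,\dots,s_{j-2}).
\end{equation}
Together, \eqref{e:in} and~\eqref{e:out} give~\eqref{e:shift} for $j-1$.

Let $A_1,\dots,A_k\subseteq\X$ be the level sets of $c_0$. If $q\in SV$, then $S\cap qV$ is nonempty and open in $S$, and so has positive measure. Thus~\eqref{e:shift} for $j=0$ gives $V$ with $\sum_i\mu(A_i\cap qA_i)<1/(2k)$ for all $q\in Q\cap SV$. For such $q$, the vector $f=(\mathbf 1_{A_i}-\mu(A_i))_i\in L^2(\mu)^k$ satisfies
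\[ \langle\pi(q)f,f\rangle=\sum_i\mu(A_i\cap qA_i)-\sum_i\mu(A_i)^2\le-\frac1{2k}. \]
It remains to rescale $f$.
\end{proof}

The next lemma puts an arbitrary semialgebraic set into this situation.

\begin{lemma}\label{l:reduce}
Let $S$ be a semialgebraic subset of an algebraic group $G$ such that $\Cay(G,S)$ has a finite Haar measurable coloring, and let $s$ be a net in $S$. There are a connected algebraic subgroup $\bM$, an element $z\in G$ normalizing it, and a semialgebraic set $S_0\subseteq zM$ eventually containing $s$, such that if $z\in M$ then Proposition~\ref{p:key} applies to $M$ and $S_0$.
\end{lemma}

\begin{proof}
Let $\bZ$ be the smallest subvariety eventually containing $s$; it is irreducible. By (F1), removing a proper subvariety from $S\cap\bZ(\K)$ leaves an open set $S_0$ of smooth points, which eventually contains $s$. Take $\bM=\bM(\bZ)$ and $z\in S_0$. If $z\in M$, then $\bZ$ is aperiodic in $\bM$. Let $c$ be a Borel function agreeing almost everywhere with the given coloring. By Fubini's theorem, $h\mapsto c(xh)$ is an almost proper coloring of $M$ for almost every $x\in G$.
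\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:upper} shows that (3) implies (1), and (1) clearly implies (2). Suppose that (2) holds and (3) fails. Take a net $s$ in $S$ which is eventually outside each slab, and apply Lemma~\ref{l:reduce}. We must have $z\in M$, since otherwise $zM$ is a slab. The net $s$ is free in $M$, hence recurrent by Proposition~\ref{p:rec}. But $M$ is amenable, so Proposition~\ref{p:key} with $Q=M$ gives a matrix coefficient whose real part is at most $-1$ on $S_0$. This contradicts~\eqref{e:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Recall that $P$ is connected, amenable and cocompact. Part (b) follows from Propositions~\ref{p:key} and~\ref{p:rec}, which show that some $Q\cap SV$ contains no net that is free in $Q$.

For (a), let $A_1,\dots,A_k$ be the classes of a coloring of $\Cay(G,VSV)$, and let $W^2\subseteq V$. The open sets $A_iW$ cover $G$ and are independent in $\Cay(G,WSW)$. So this graph has finite Borel chromatic number, and Theorem~\ref{t:main} applies to $Q\cap WSW$.

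Conversely, for $g\in G$ put $Q_g=g^{-1}Pg$. By Lemma~\ref{l:upper} there is $W_g$ such that $\Cay(Q_g,Q_g\cap W_g^2SW_g^2)$ has a finite coloring. Finitely many of the sets $PgW_g=gQ_gW_g$ cover $G$. Let $V$ be the intersection of the corresponding $W_g$. Write each $x$ as $gqw$ accordingly, and color it by $g$ together with the color of $q$. If $(gqw)^{-1}gq'w'\in VSV$, then $q^{-1}q'\in W_g^2SW_g^2$, so this is a coloring of $\Cay(G,VSV)$.
\end{proof}

\section{Cayley graphs of diagonalizable matrices}

In this section we prove Theorem~\ref{t:eigen}. Put $G=\GL_d(\K')$, and let $P$ be its upper triangular subgroup. Each direction needs one lemma.

\begin{lemma}\label{l:roots}
Let $t,t'$ be nets in $T$ and let $w\to1$ in $G$. If $t'$ and $tw$ have the same characteristic polynomial, then $t't^{-1}\to1$ after a permutation of the entries of $t$.
\end{lemma}

\begin{proof}
Fix $i$, and let $m$ be the diagonal matrix whose $j$-th entry is the larger in absolute value of $t_i$ and $t_j$. The entries of $t_im^{-1}$ and $m^{-1}t$ are bounded. Hence the polynomials $\det(Xt_im^{-1}-m^{-1}tw)$ and $\det(Xt_im^{-1}-m^{-1}t)$ have the same limit, which is not zero. By continuity of roots, the finite nonzero limits of the ratios $t'_j/t_i$ and of the ratios $t_j/t_i$ agree, with multiplicities. Letting $i$ vary accounts for all the entries.
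\end{proof}

\begin{lemma}\label{l:inside}
Let $H$ be an algebraic subgroup of $G$, and let $s$ be a net in $H$ of the form
\begin{equation}\label{e:ptv}
s=ptv,\qquad p\in P,\quad t\in T,\quad p,v\to1,
\end{equation}
where $|t_1|\le\dots\le|t_d|$. Then $s=p't'v'$ with $p'\in P\cap H$, $t'\in T\cap H$, $v'\in H$, and $p',v',t't^{-1}\to1$.
\end{lemma}

\begin{proof}
If $a,b$ are nets in algebraic subgroups $A,B$ and $ab\to1$, then there is a net $h$ in $A\cap B$ with $ah\to1$ and $h^{-1}b\to1$. This follows from (F1), applied to the orbit $AB$ of $A\times B$.

Since $s^{-1}\cdot pt\to1$, we obtain $q\in P\cap H$ with $s^{-1}q\to1$ and $q=ptp_1$, where $p_1\to1$ in $P$. The ordering of the entries of $t$ gives $tp_1t^{-1}\to1$, and hence $q\cdot t^{-1}\to1$. A second application, to $P\cap H$ and $T$, gives $t'\in T\cap H$ with $q(t')^{-1}\to1$ and $t't^{-1}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eigen}]
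Suppose that $\Lambda$ is covered by finitely many slabs. Then so is $U\Lambda$ for a small neighborhood $U$ of $1$ in $T$. Every element of $VSV$ is conjugate to some $tw$, with $t\in\Lambda$ and $w\in g^{-1}V^2g$ for some $g\in\Omega$. By Lemma~\ref{l:roots}, for small $V$ every element of $P$ conjugate to an element of $VSV$ has its diagonal part in $U\Lambda$. Preimages of slabs under $P\to T$ are slabs, so Theorem~\ref{t:general}(a) gives $\bchi(\Cay(G,S))<\infty$.

Now suppose that $\bchi(\Cay(G,S))<\infty$ and that $\Lambda$ contains a net $t$ which is free in $T$. We may assume $|t_1|\le\dots\le|t_d|$. There is a bounded net $g$ with $s=gtg^{-1}\in S$, and after conjugating $S$ we may assume $g\to1$. Write $g=pu$ with $p\in P$, $u$ lower unitriangular, and $p,u\to1$. Then $t^{-1}ut\to1$, so $s$ has the form~\eqref{e:ptv}.

Take $M,z,S_0$ from Lemma~\ref{l:reduce}, and apply Lemma~\ref{l:inside} with $H$ the normalizer of $\bM$. The resulting net $t'$ is free in $T$, and $t'M\to zM$ in $H/M$. By (F1), the map $(T\cap H)/(T\cap M)\to H/M$ is a closed embedding. So $t'$ is bounded modulo $T\cap M$, and freeness forces $z\in M$.

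Apply Lemma~\ref{l:inside} again, now with $H=M$, to write $s=p't'v'$ inside $M$. By freeness, $t'$ eventually lies in the Zariski identity component $T_0$ of $T\cap M$, and it is free there. Proposition~\ref{p:key}, for the solvable subgroup $Q=P\cap M$ of $M$, gives a matrix coefficient with real part at most $-1$ on $Q\cap S_0V$. This set eventually contains $p't'$. But $t'$ is recurrent in $T_0$ by Proposition~\ref{p:rec}, so $p't'$ is recurrent in $Q$ by~\eqref{e:unif}. This is a contradiction.
\end{proof}

\section{Some remarks on non-amenable groups}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Since $G$ is not amenable, its semisimple part is isotropic, and there is an algebraic homomorphism $\iota:\SL_2(\K)\to G$ with kernel in $\{\pm1\}$. Choose $n$ such that $-1$ is not an $n$-th power in $\K$. Choose $t_0\ge2$ such that $1+u$ is an $n$-th power whenever $|u|\le1/t_0$. Put
\[ s(t)=\begin{pmatrix}t^{-2}&t\\-t^{-1}&0\end{pmatrix},\qquad S=\{\iota(s(t)):|t|\ge t_0\}. \]

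Color a matrix in $\SL_2(\K)$ with bottom row $(c,d)$ red if $|c|>|d|$, blue if $c=0$, and otherwise by the class of $cd$ modulo $n$-th powers. Right multiplication by $s(t)$ changes the bottom row to
\[ (c',d')=(ct^{-2}-dt^{-1},\ ct). \]
If the matrix is red, then $|c'|<|d'|$ and the product is not red. If it is blue, then $d'=0$ and the product is red. In the remaining case $c'd'=-cd\,(1-c/(dt))$ is not in the class of $cd$. So the color always changes. This coloring descends to the image of $\iota$, and extends to $G$ by a Borel section. Thus $\bchi(\Cay(G,S))<\infty$.

Suppose that a slab $CN$ contains $\iota(s(t))$ for an unbounded set of $t$. Let $H\subseteq\SL_2(\K)$ be the preimage of the normalizer of $N$. Its Zariski closure contains the whole curve $s(t)$, and so its Lie algebra contains all the matrices
\[ \frac{ds}{dt}\,s(t)^{-1}=\begin{pmatrix}t^{-1}&3t^{-2}\\0&-t^{-1}\end{pmatrix}. \]
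These span the upper triangular subalgebra, while $s(t)$ is not upper triangular. Hence $H$ is Zariski dense, and therefore open by (F1). The identity
\[ s(t)\begin{pmatrix}1&0\\x&1\end{pmatrix}s(t)^{-1}=\begin{pmatrix}1&-t^2x\\0&1\end{pmatrix} \]
shows that $H$ contains all upper, and then all lower, unitriangular matrices. So $H=\SL_2(\K)$.

The normal subgroup $\iota^{-1}(N)$ is proper because $C\cap N=\emptyset$, and hence it is finite. By (F1), $\iota(H)N$ is closed and the map $H\to\iota(H)N/N$ is proper. So $\iota^{-1}(CN)$ is compact, which is a contradiction.
\end{proof}

We have not obtained an exact criterion for every semialgebraic subset of a non-amenable group. The following question proposes one, which makes sense even in the absence of a group.

\begin{question}
Does a semialgebraic graph have finite Borel chromatic number exactly when, for every $\ell$, it is a finite union of semialgebraic graphs with no odd cycle of length at most $\ell$?
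\end{question}

Except for the thickened graphs of Theorem~\ref{t:general}(a), our lower bounds also depend on the measurability of the color classes.

\begin{question}
Is there a semialgebraic set $S\subseteq\RR^m$ for which $\chi(\Cay(\RR^m,S))$ is finite and $\bchi(\Cay(\RR^m,S))$ is infinite?
\end{question}

\begin{thebibliography}{BDOV14}

\bibitem[BDOV14]{BDOV} C.~Bachoc, E.~DeCorte, F.~M.~de Oliveira Filho and F.~Vallentin, \emph{Spectral bounds for the independence ratio and the chromatic number of an operator}, Israel J. Math. \textbf{202} (2014).

\bibitem[BM17a]{BM1} M.~Bardestani and K.~Mallahi-Karai, \emph{On a generalization of the Hadwiger--Nelson problem}, Israel J. Math. \textbf{217} (2017).

\bibitem[BM17b]{BM2} M.~Bardestani and K.~Mallahi-Karai, \emph{Polynomial configurations in sets of positive upper density over local fields}, arXiv:1701.06024.

\bibitem[BSX24]{BSX} M.~Bersudsky, N.~A.~Shah and H.~Xing, \emph{Equidistribution of polynomially bounded o-minimal curves in homogeneous spaces}, arXiv:2407.04935.

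\bibitem[BCR98]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bor91]{Borel} A.~Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[Dav25]{Davies1} J.~Davies, \emph{Chromatic number of spacetime}, Acta Arith. \textbf{218} (2025).

\bibitem[Dav26]{Davies2} J.~Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301.

\bibitem[DvdD88]{DvdD} J.~Denef and L.~van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. \textbf{128} (1988).

\bibitem[HE72]{HE} C.~C.~Harner and R.~C.~Entringer, \emph{Arc colorings of digraphs}, J. Combin. Theory Ser. B \textbf{13} (1972).

\bibitem[HW93]{HW} A.~G.~Helminck and S.~P.~Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. \textbf{99} (1993).

\bibitem[HM79]{HM} R.~Howe and C.~C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979).

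\bibitem[KKV26]{KKV} M.~Koshelev, A.~Kupavskii and V.~Voronov, \emph{Ordinary and measurable colorings of Euclidean three-space}, arXiv:2610.18907.

\bibitem[Mac76]{Macintyre} A.~Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic \textbf{41} (1976).

\bibitem[Moo80]{Moore} C.~C.~Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. \textbf{86} (1980).

\bibitem[Moz92]{Mozes} S.~Mozes, \emph{Mixing of all orders of Lie groups actions}, Invent. Math. \textbf{107} (1992).

\bibitem[Ope26]{OpenAI} OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[PS17]{PS1} Y.~Peterzil and S.~Starchenko, \emph{Algebraic and o-minimal flows on complex and real tori}, arXiv:1701.09080.

\bibitem[PS18]{PS2} Y.~Peterzil and S.~Starchenko, \emph{O-minimal flows on nilmanifolds}, arXiv:1809.05460.

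\bibitem[PSt99]{PSt} Y.~Peterzil and C.~Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. \textbf{59} (1999).

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[RS88]{RS} F.~Ricci and E.~M.~Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals II}, J. Funct. Anal. \textbf{78} (1988).

\bibitem[Vor26]{Voronov} V.~Voronov, \emph{On the chromatic number of the hyperbolic plane}, arXiv:2612.23347.

\end{thebibliography}

\end{document}
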